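\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
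\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\dpr}{^{\prime\prime}}

\begin{document}

\title[Gamma absorption and commutation chains]{Gamma absorption and commutation chains in \\ amalgamated free product von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M = M_1 \ast_B M_2$ be an amalgamated free product of arbitrary $\sigma$-finite von Neumann algebras. We prove that a von Neumann subalgebra $Q \subset M$ lies in $M_1$ as soon as $Q \cap M_1$ and $Q' \cap M^\omega$ contain subalgebras with expectation that do not embed into $B$ and $B^\omega$ respectively. This was known for trivial amalgams (Houdayer--Ueda) and for tracial algebras (Houdayer--Ioana). We locate the central sequences of $M$ and prove asymptotic freeness of relative commutants in the same generality. We then determine how far absorption propagates along chains of commuting unitaries in $M^\omega$ that are transverse to $B$. It holds for chains of length two, and it fails for chains of length three, already for a group factor amalgamated over $\rL(\Z)$.
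\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

Popa proved in \cite{Po83} that the generator masa of a free group factor is maximal amenable by analysing the sequences that asymptotically commute with it. Building on \cite{Ho14}, Houdayer and Ueda turned this analysis into a {\em Gamma absorption} theorem for all free products $M = (M_1, \varphi_1) \ast (M_2, \varphi_2)$. Their result \cite[Theorem A]{HU15} states that a subalgebra $Q \subset M$ with separable predual and with expectation is contained in $M_1$, provided that $Q \cap M_1$ is diffuse and with expectation and that $Q' \cap M^\omega$ is diffuse. Here {\em with expectation} means that the subalgebra is the range of a faithful normal conditional expectation.

The subject has since developed in three directions. Boutonnet--Houdayer \cite{BH16} proved {\em amenable} absorption in arbitrary amalgamated free products $M_1 \ast_B M_2$. Houdayer--Ioana \cite[Theorem E]{HIo23} proved Gamma absorption in separable {\em tracial} amalgamated free products, and discovered that relative commutants in the ultrapower are free. Finally, for plain free products of {\em Connes-embeddable tracial} algebras, random matrices give much more \cite{HJNS19, JKE24}: absorption propagates along chains of commuting Haar unitaries of any length.

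This paper has two purposes. We prove Gamma absorption with no restriction on the amalgam or on the type, and we find the exact length of the commutation chains along which absorption holds in that generality. Throughout, $B \subset M_i$, $i \in \{1, 2\}$, are inclusions of $\sigma$-finite von Neumann algebras with faithful normal conditional expectations, $M = M_1 \ast_B M_2$ is their amalgamated free product, $\omega \in \beta(\N) \setminus \N$, and $M^\omega$ is the Ocneanu ultrapower. The symbol $\preceq$ denotes Popa's intertwining relation, recalled in Section \ref{preliminaries}.

\begin{letterthm}\label{thmA}
Let $Q \subset M$ be any von Neumann subalgebra. Assume that there are von Neumann subalgebras $A \subset Q \cap M_1$ and $C \subset Q' \cap M^\omega$, with expectation in $M_1$ and in $M^\omega$ respectively, such that
$$A \npreceq_{M_1} B \quad \text{and} \quad C \npreceq_{M^\omega} B^\omega.$$
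Then $Q \subset M_1$.
\end{letterthm}

For $B = \C 1$ the two conditions say that $A$ and $C$ are diffuse. Thus Theorem \ref{thmA} contains \cite[Theorem A]{HU15}, and shows that $Q$ need neither have separable predual nor be with expectation. For tracial $M$ it gives \cite[Theorem E]{HIo23}. If $B$ is semifinite and $A$ and $C$ are of type ${\rm III}$, both conditions hold automatically.

Theorem \ref{theorem-general} below describes $Q' \cap M^\omega$ also when $Q \not\subset M_1$. The case $Q = M$ has the following consequence. Recall from \cite{Ue12} that $B \subset M_2$ is {\em entirely nontrivial} if there is no nonzero projection $s \in B \cap \mathcal Z(M_2)$ with $M_2 s = Bs$.

\begin{lettercor}\label{corB}
If $M_1 \npreceq_{M_1} B$ and $B \subset M_2$ is entirely nontrivial, then
$$M' \cap M^\omega = M' \cap B^\omega.$$
\end{lettercor}

Under these hypotheses, Houdayer--Isono showed that centralizing nets lie asymptotically in $B$ when $B$ is of type ${\rm I}$ \cite[Theorem C]{HI17}. They also treated certain crossed products \cite[Theorem E]{HI17}; see \cite{Ue12} for earlier results. Corollary \ref{corB} makes no assumption on $B$.

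Our next result extends the asymptotic freeness theorem \cite[Theorem B]{HIo23} to algebras of arbitrary type.

\begin{letterthm}\label{thmC}
For $i \in \{1, 2\}$, let $A_i \subset M_i^\omega$ be a von Neumann subalgebra with expectation. Assume either that $A_i \subset M_i$ and $A_i \npreceq_{M_i} B$, or that $B = \C 1$ and $A_i$ is diffuse. Then the two sets
$$\{ x - \rE_{B^\omega}(x) : x \in A_i' \cap M^\omega \}, \qquad i \in \{1, 2\},$$
are freely independent with respect to $\rE_{B^\omega}$.
\end{letterthm}

In Theorem \ref{thmA}, the algebra $Q$ is linked to $A$ by one intermediate algebra $C$ that commutes with both. In view of \cite{JKE24}, the statement one would like is that {\em any} finite chain of commuting unitaries from $A$ to $Q$ forces $Q \subset M_1$. This is the setting of sequential commutation \cite{KEP23}. The links have to stay away from the amalgam, since a unitary of $B$ may commute with both $M_1$ and $M_2$. We use the strong transversality condition of \cite[Lemma 2.4]{HIo23}, and say that $u \in \cU(M^\omega)$ is {\em Haar over $B$} if
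$$\rE_{B^\omega}(x u^k y) = 0 \quad \text{for all } x, y \in M \text{ and all } k \in \Z \setminus \{0\}.$$
The statement for all chains turns out to be false, and the threshold can be found exactly.

\begin{letterthm}\label{thmD}
Absorption holds along chains of length two and fails along chains of length three. More precisely:
\begin{enumerate}
\item Let $A \subset M_1$ and $Q \subset M$ be von Neumann subalgebras with expectation such that $A \npreceq_{M_1} B$ and $Q \npreceq_M B$. Let $\psi \in M_\ast$ be a faithful state whose modular group leaves $Q$ globally invariant. Assume that there are unitaries $u_1, u_2 \in (M^\omega)^{\psi^\omega}$, both Haar over $B$, such that
$$[A, u_1] = [u_1, u_2] = [u_2, Q] = 0.$$
Then $Q \subset M_1$.
\item Let $\Gamma = \langle a, b, c, s, t \mid ac = ca, \, bc = cb \rangle$. Put $B = \rL(\langle c \rangle)$, $M_1 = \rL(\langle a, c \rangle)$ and $M_2 = \rL(\langle b, c, s, t \rangle)$, so that $M = M_1 \ast_B M_2 = \rL(\Gamma)$. Put $A = \rL(\langle a \rangle)$ and $Q = \rL(\langle b \rangle)$. Then $A \npreceq_{M_1} B$, $Q \npreceq_M B$ and $Q \not\subset M_1$, but there are unitaries $u_1, u_2, u_3 \in M^\omega$, all Haar over $B$, such that
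$$[A, u_1] = [u_1, u_2] = [u_2, u_3] = [u_3, Q] = 0.$$
\end{enumerate}
\end{letterthm}

The closest earlier result to (1) is \cite[Theorems D and 3.5]{HIo23}, which excludes chains of length two from $M_1^\omega$ to $M_2^\omega$ in the tracial case. In (1), the endpoint $Q$ may sit anywhere in $M$. Part (2) shows that the amalgamated theorem of Houdayer--Ioana cannot be extended by one more step. Kunnawalkam Elayavalli asked in \cite[Problem 27]{KE25} whether sequential commutation orbits are free in amalgamated free products. In (2), $u_2$ lies in the orbits of both $a$ and $b$. So the answer is negative, even if every link is required to be Haar over $B$, and even though $M$ is Connes-embeddable and $B$ is abelian.

We do not settle the case of chains of length at least three when $B = \C 1$ and $M$ is nontracial or not Connes-embeddable. By (2), a positive solution would have to use a property that general amalgams lack.

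Let us outline the proofs, which use neither continuous cores nor deformation/rigidity theory.

{\bf Reduced words in the ultrapower.} Following \cite{HIo23}, we make the first and last letter of an element of $M^\omega$ meaningful by means of the free Hilbert transform of Mei--Ricard \cite{MR16}. We need only their $\rL^4$ estimate, whose proof can be run with a state in place of a trace. Asymptotic orthogonality is usually obtained by averaging over unitaries, and suitable unitaries need not exist in type ${\rm III}$ (see \cite{HI17}). We use instead the completely positive maps of \cite{BH16}.

{\bf A bimodule at infinity.} On the orthogonal complement of $M \rL^2(B^\omega) M$, reading the first letter commutes with {\em all} right multiplications by $M$. This observation yields Theorem \ref{thmA} directly. Combined with an intertwining argument and a recurrence argument, it yields Theorem \ref{thmD} (1).

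{\bf The counterexample.} We choose $u_2$ so that it shifts $a$ into $B$, while $u_2^*$ shifts $b$ into $B$. Then each of the pairs $\{a, u_2\}$ and $\{b, u_2\}$ lies in an amenable algebra, and the commutants of these two algebras supply $u_1$ and $u_3$.

\tableofcontents

\section{Preliminaries}\label{preliminaries}

\subsection*{Background on $\sigma$-finite von Neumann algebras}

We regard the standard Hilbert space $\rL^2(N)$ as a bimodule, with $\eta y = J y^* J \eta$. Subalgebras are unital unless otherwise stated. If $D \subset N$ is with expectation $\rE_D$, then $\rL^2(D) \subset \rL^2(N)$ is a $D$-sub-bimodule. We write $e_D$ for the Jones projection and $\langle N, D \rangle = (JDJ)'$ for the basic construction, in which $\spn N e_D N$ is $\sigma$-weakly dense.

If $D \subset N_0 \subset N$ have compatible expectations, compression to $\rL^2(N_0)$ is a normal unital completely positive $N_0$-bimodular map
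\begin{equation}\label{eq-kappa}
\kappa : \langle N, D \rangle \to \langle N_0, D \rangle, \quad \text{with} \quad \kappa(e_D) = e_D, \quad \kappa|_N = \rE_{N_0}, \quad \kappa(\langle N, N_0 \rangle) = N_0.
\end{equation}
The next two lemmas are standard.

\begin{lem}\label{lemma-induction}
Let $D \subset N$ be with expectation $\rE_D$, and let $N$ act normally on a Hilbert space $\cK$. Let $p$ be a projection on $\cK$ that commutes with $D$ and satisfies $pxp = \rE_D(x) p$ for all $x \in N$. Then there is a normal $\ast$-homomorphism $\pi : \langle N, D \rangle \to (N \cup \{p\})\dpr$ such that $\pi(e_D) = p$ and $\pi(xTy) = x \pi(T) y$ for $x, y \in N$. Moreover, $\pi(1)$ is the projection onto $\overline{\spn} \, N p \cK$.
\end{lem}

\begin{proof}
The map $x \otimes \eta \mapsto x \eta$ identifies $\rL^2(N) \otimes_D p\cK$ with $\overline{\spn} \, N p \cK$. Put $\pi(T) = T \otimes 1$ on this subspace and $\pi(T) = 0$ on its complement.
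\end{proof}

\begin{lem}\label{lemma-z}
Let $D \subset N$ be with expectation $\rE_D$ and let $Q \subset N$ be a von Neumann subalgebra. Put $y^\circ = y - \rE_D(y)$ and
$$z = 1 - \bigvee_{y \in Q} \supp \rE_D((y^\circ)^* y^\circ).$$
Then $z$ is the largest projection of $D$ with $Qz \subset D$, and $z$ commutes with $Q$.
\end{lem}

\begin{proof}
For a projection $p \in D$, we have $yp \in D$ if and only if $y^\circ p = 0$, that is, $\rE_D((y^\circ)^* y^\circ) p = 0$. This proves the first assertion. If $u \in \cU(Q)$, then $uz \in D$. Hence $uzu^* \in D$ and $Q u z u^* = Qz (uz)^* \subset D$. Thus $uzu^* \leq z$ for all $u \in \cU(Q)$.
\end{proof}

\subsection*{Popa's intertwining techniques}

Let $A \subset 1_A N 1_A$ and $D \subset N$ be with expectation. Following \cite{Po03, HI15}, we write $A \preceq_N D$ if there are projections $e \in A$ and $f \in D$, a nonzero partial isometry $v \in eNf$ and a unital normal $\ast$-homomorphism $\theta : eAe \to fDf$ whose range is with expectation, such that $xv = v \theta(x)$ for all $x \in eAe$. We use the following criterion, which holds for algebras of any type.

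\begin{thm}[{\cite[Theorem 2]{BH16}}]\label{theorem-BH}
We have $A \preceq_N D$ if and only if there is a nonzero normal $A$-bimodular completely positive map $\langle N, D \rangle \to A$.
\end{thm}

\subsection*{Amalgamated free product von Neumann algebras}

Let $\rE : M \to B$ be the canonical expectation. Fix a faithful normal state $\varphi = \varphi \circ \rE$, with canonical vector $\xi$, modular group $\sigma$ and modular operator $\Delta$. The group $\sigma$ leaves $B$, $M_1$ and $M_2$ globally invariant \cite{Ue98}, and $\rE_{M_i}$ denotes the $\varphi$-preserving expectation onto $M_i$. A {\em reduced word of type $(i, j)$} is a nonempty alternating product of elements of $M_1 \cap \ker \rE$ and $M_2 \cap \ker \rE$ whose first letter is in $M_i$ and whose last letter is in $M_j$.

Let $P_i$ be the projection onto the closed span of the vectors $v \xi$, where $v$ is a reduced word beginning in $M_i$. Then $P_i^\op = J P_i J$ is the analogous projection for words ending in $M_i$. These four projections commute with each other and with $\Delta^{\ri t}$, and
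$$e_B + P_1 + P_2 = 1 = e_B + P_1^\op + P_2^\op.$$
So the five projections of the set $\cS = \{e_B\} \cup \{P_i P_j^\op : i, j \in \{1, 2\}\}$ add up to $1$. For $\{i, j\} = \{1, 2\}$, the definition of $M$ gives the following facts.
\begin{itemize}
\item[(F1)] $P_j$ commutes with the left action of $B$ and the right action of $M_i$. Moreover, $e_{M_i} P_j = 0$ and $P_j a P_j = \rE(a) P_j$ for $a \in M_i$.
\item[(F2)] $\overline{\spn} \, M_i P_j \rL^2(M) = \rL^2(M) \ominus \rL^2(M_i)$.
\item[(F3)] A reduced word of type $(i, i)$ maps the range of $1 - P_i$ into that of $P_i$, and the range of $P_j P_k^\op$ into that of $P_i P_k^\op$ for $k \in \{1, 2\}$.
\end{itemize}

Let $\cA \subset M$ be the $\sigma$-weakly dense $\ast$-algebra generated by the $\sigma$-analytic elements of $M_1$ and $M_2$. It is spanned by $\cA \cap B$ and the reduced words with analytic letters. Every $S \in \cS$ induces a linear map on $\cA$, given by $S(x) \xi = S x \xi$. We write $\ell_i$ and $r_i$ for the maps induced in this way by $P_i$ and $P_i^\op$. All these maps commute with $\sigma_\zeta$ for $\zeta \in \C$, and $\ell_i(x)^* = r_i(x^*)$. Since $P_i x^* e_B = \ell_i(x^*) e_B$, we have
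\begin{equation}\label{eq-eBP}
e_B \, x \, P_i = e_B \, r_i(x) \qquad (x \in \cA).
\end{equation}

\subsection*{Ultraproduct von Neumann algebras}

We abbreviate
$$\cM = M^\omega, \quad \cM_i = M_i^\omega, \quad \cB = B^\omega, \quad \cH = \rL^2(\cM).$$
The expectations onto $\cM_i$ and $\cB$ are computed componentwise. We regard $\rL^2(M) \subset \cH$, so that the canonical vector of a state $\psi \in M_\ast$ is also that of $\psi^\omega$. We need three results of Ando--Haagerup \cite{AH12}.
\begin{itemize}
\item[(U1)] Let $\mathcal N$ be the von Neumann algebra generated by the bounded sequences of $M$, acting on the Hilbert space ultrapower $\rL^2(M)_\omega$. Let $p_\omega \in \mathcal N$ be the support of the vector state given by $\xi$. The map $(x_n)^\omega \xi \mapsto (x_n \xi)_\omega$ identifies $\cH$ with the range of $p_\omega J p_\omega J$, and both the conjugation $J$ and the action of $\cM$ are componentwise \cite[Theorem 3.7, Proposition 3.15, Corollaries 3.27 and 3.28]{AH12}.
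\item[(U2)] The modular group of $\varphi^\omega$ acts componentwise \cite[Theorem 4.1]{AH12}.
\item[(U3)] The elements $(x_n)^\omega$ such that all the $x_n$ have $\sigma$-spectrum in one compact interval are strongly dense in $\cM$ \cite[Proposition 4.11]{AH12}.
\end{itemize}

\section{Asymptotic orthogonality property}\label{section-AOP}

\subsection*{Reduced words in the ultrapower}

We use Haagerup's spaces $\rL^p(M)$; see \cite[Section 1]{JX03} for the facts needed here. Let $\rho \in \rL^1(M)$ be the density of $\varphi$. Then $\xi = \rho^{1/2}$, and $\rho^s x = \sigma_{-\ri s}(x) \rho^s$ for $x \in \cA$ and $s \geq 0$. For $x \in M$, put
$$\widehat x = \rho^{1/4} x \rho^{1/4} = \Delta^{1/4} x \xi.$$
We have $J \widehat x = \widehat{x^*}$. If $T$ is a projection commuting with all $\Delta^{\ri t}$, then
\begin{equation}\label{eq-hat}
\|T \widehat x\|^2 = \langle T x \xi, \Delta^{1/2} x \xi \rangle \leq \|T x \xi\| \, \|x^* \xi\|.
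\end{equation}
In particular, $x \mapsto \widehat x$ is $\ast$-strongly continuous on bounded sets.

The identity \eqref{eq-cotlar} below and its use to obtain an $\rL^4$ bound are due to Mei--Ricard \cite{MR16}. We give the proof in order to keep track of the modular group.

\begin{lem}\label{lemma-L4}
For all $S, S' \in \cS$ and all $x, y, w \in M$, we have
$$|\langle x S \widehat y, S' \widehat w \rangle| \leq 256 \, \|\widehat x\| \, \|y\|_\infty \|w\|_\infty.$$
\end{lem}

\begin{proof}
Fix $i \in \{1, 2\}$ and write $\ell = \ell_i$ and $r = r_i$. We first check that for all $v, v' \in \cA$,
\begin{equation}\label{eq-cotlar}
\ell(v) r(v') = \ell(v \, r(v')) + r(\ell(v) v') - \ell r(v v') + \rE(\ell(v) v').
\end{equation}
We may assume that each of $v, v'$ is in $B$ or is a reduced word. Then $\ell(v) = \alpha v$ and $r(v') = \beta v'$ with $\alpha, \beta \in \{0, 1\}$. If $\alpha = 1$ and $\rE(vv') \neq 0$, then $\beta = 1$. So \eqref{eq-cotlar} amounts to
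$$(\alpha - \ell)(\beta - r)(vv') = \alpha \beta \rE(vv').$$
By induction on the lengths, $vv' - \rE(vv')$ is a sum of reduced words, each of which begins in the same algebra as $v \notin B$ or ends in the same algebra as $v' \notin B$. Such a word is annihilated by $\alpha - \ell$ or by $\beta - r$. This proves \eqref{eq-cotlar}.

Now let $v \in \cA$, and put $v' = \sigma_{-\ri/2}(v^*)$, $g = v \rho^{1/4}$ and $h = \ell(v) \rho^{1/4}$. Applying \eqref{eq-cotlar} to $\xi$, we get
$$h h^* = P_i(g h^*) + P_i^\op(h g^*) - P_i P_i^\op (g g^*) + e_B(h g^*) \quad \text{in } \rL^2(M).$$
By H\"older's inequality, $\|h\|_4^2 \leq 3 \|g\|_4 \|h\|_4 + \|g\|_4^2$, and so $\|\ell(v) \rho^{1/4}\|_4 \leq 4 \|v \rho^{1/4}\|_4$. The same bound holds for $r$, because
$$(r(v) \rho^{1/4})^* = \ell(\sigma_{-\ri/4}(v^*)) \rho^{1/4} \quad \text{and} \quad (v \rho^{1/4})^* = \sigma_{-\ri/4}(v^*) \rho^{1/4}.$$
Since also $\|\rE(v)\|_\infty \leq \|v\|_\infty$, we obtain $\|S(v) \rho^{1/4}\|_4 \leq 16 \|v\|_\infty$ for all $S \in \cS$. For $y, w \in \cA$, we have
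$$\langle x S \widehat y, S' \widehat w \rangle = \tr \left( (S'(w) \rho^{1/4})^* \, \widehat x \, S(y) \rho^{1/4} \right),$$
and H\"older's inequality gives the result. Kaplansky's density theorem extends it to all $y, w \in M$.
\end{proof}

We let $P_i$ and $P_i^\op$ act componentwise on $\rL^2(M)_\omega$. The next proposition is the nontracial counterpart of \cite[Theorem A]{HIo23}.

\begin{prop}\label{proposition-words}
The projections $P_i$ and $P_i^\op$ leave $\cH$ invariant. If $x \in \cM$ satisfies $x \xi \in P_i P_i^\op \cH$, then for $j \neq i$ and $k \in \{1, 2\}$,
\begin{equation}\label{eq-pingpong}
x (1 - P_i) \cH \subset P_i \cH \quad \text{and} \quad x P_j P_k^\op \cH \subset P_i P_k^\op \cH.
\end{equation}
\end{prop}

\begin{proof}
Let $\mathcal D$ be the set of vectors of $\cH$ of the form $(\widehat{y_n})_\omega$ with $\sup_n \|y_n\|_\infty < \infty$. If $(x_n)^\omega$ is as in (U3), the sequence $y_n = \sigma_{\ri/4}(x_n)$ is bounded and $\widehat{y_n} = x_n \xi$. So $\mathcal D$ is dense in $\cH$.

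Let $S \in \cS$ and $\eta \in \mathcal D$. By Lemma \ref{lemma-L4} and \eqref{eq-hat}, there is a constant $K$ such that
$$\|x S \eta\|^2 = \langle x^* x S \eta, S \eta \rangle \leq K \|x^* x \xi\|$$
for every bounded sequence $x = (x_n)_\omega$ in $M$. By Kaplansky's theorem, this inequality holds for all $x \in \mathcal N$. Taking $x = 1 - p_\omega$, we find $p_\omega S \eta = S \eta$. Since $J \mathcal D = \mathcal D$ and $J \cS J = \cS$, we also have $p_\omega J S \eta = J S \eta$. Hence $S \eta \in \cH$ by (U1), which proves the first assertion.

Put $T = P_i P_i^\op$. Let $S, S' \in \cS$ be such that $S' v S = 0$ for all reduced words $v$ of type $(i, i)$. For $x \in \cA$, we then have $S' x S = S'(x - T(x)) S$. Lemma \ref{lemma-L4} gives
$$|\langle x S \widehat y, S' \widehat w \rangle| \leq 256 \, \|(1 - T) \widehat x\| \, \|y\|_\infty \|w\|_\infty \qquad (y, w \in M),$$
and this extends to all $x \in M$ by continuity. If $x = (x_n)^\omega \in \cM$ and $T x \xi = x \xi$, then $\lim_{n \to \omega} \|(1 - T) \widehat{x_n}\| = 0$ by \eqref{eq-hat}. Therefore $\langle x S \eta, S' \zeta \rangle = 0$ for all $\eta, \zeta \in \mathcal D$, that is, $S' x S = 0$ on $\cH$. Now \eqref{eq-pingpong} follows from (F3).
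\end{proof}

From now on, $P_i$ and $P_i^\op$ are regarded as projections on $\cH$. Property (F1) holds there with $\cB$ and $\cM_i$ in place of $B$ and $M_i$. By (U2), these projections commute with the modular operator of $\varphi^\omega$. Since $x^* \xi = J \Delta_{\varphi^\omega}^{1/2} x \xi$, it follows that
\begin{equation}\label{eq-adjoint}
P_i x^* \xi = 0 \iff P_i^\op x \xi = 0 \qquad (x \in \cM).
\end{equation}

\subsection*{The first letter of an element of a relative commutant}

The following notion treats subalgebras of $M$ and of $\cM$ at the same time.

\begin{df}
Let $X \subset M$ be a subset and let $C \subset 1_C \cM 1_C$ be a von Neumann subalgebra with expectation. We say that $C$ is {\em $X$-diffuse} (over $B$) if $\Phi(a e_\cB a^*) = 0$ for every $a \in X$ and every normal $C$-bimodular completely positive map $\Phi : \langle \cM, \cB \rangle \to C$.
\end{df}

\begin{lem}\label{lemma-examples}
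Let $C \subset 1_C \cM 1_C$ be with expectation.
\begin{enumerate}
\item If $C \npreceq_\cM \cB$, then $C$ is $M$-diffuse. This applies when $B = \C 1$ and $C$ is diffuse.
\item If $C \subset M_i$ and $C \npreceq_{M_i} B$, then $C$ is $M_i$-diffuse.
\item If $C$ is generated by a unitary $u \in \cM$ with $\rE_\cB(u^k) = 0$ for all $k \neq 0$, then $C$ is $\{1\}$-diffuse.
\end{enumerate}
\end{lem}

\begin{proof}
Item (1) follows from Theorem \ref{theorem-BH}. For (2), Lemma \ref{lemma-induction} applied to $p = e_\cB$ gives an $M_i$-bimodular map $\pi : \langle M_i, B \rangle \to \langle \cM, \cB \rangle$ with $\pi(a e_B a^*) = a e_\cB a^*$. By Theorem \ref{theorem-BH}, $\Phi \circ \pi = 0$ for every $\Phi$ as in the definition. In (3), the projections $u^k e_\cB u^{-k}$ are pairwise orthogonal and $\Phi$ takes the same value on all of them.
\end{proof}

The construction in the next proof is adapted from \cite[Lemma 3]{BH16}. Of course, the roles of $M_1$ and $M_2$ can be exchanged.

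\begin{thm}\label{theorem-AOP}
Let $X \subset M_1$ and let $C \subset 1_C \cM 1_C$ be $X$-diffuse. Let $p \in \cM_1$ be a projection that commutes with $C$ and satisfies $p \leq 1_C$ and $Cp \subset \cM_1$. If $w \in p \cM p$ commutes with $C$, then
$$P_2 \, a^* w \, e_{\cM_1} = 0 \quad \text{for all } a \in X.$$
\end{thm}

\begin{proof}
By (F1), Lemma \ref{lemma-induction} applies to $\cB \subset \cM_1$ and $P_2$. It gives $\pi : \langle \cM_1, \cB \rangle \to \langle \cM, \cM_1 \rangle$ with $\pi(e_\cB) = P_2$. Let $\kappa$ be the compression \eqref{eq-kappa} for $\cB \subset \cM_1 \subset \cM$, and let $\rE_C : 1_C \cM 1_C \to C$ be a faithful normal conditional expectation. Define a normal completely positive map $\Phi : \langle \cM, \cB \rangle \to C$ by
$$\Phi(T) = \rE_C \left( \kappa \left( w^* \, \pi(\kappa(pTp)) \, w \right) \right).$$
For $c \in C$, the element $cp$ lies in $\cM_1$ and commutes with $w = pwp$. As $\pi$ and $\kappa$ are $\cM_1$-bimodular, $\Phi$ is $C$-bimodular. Hence, for $a \in X$,
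$$\rE_C(\kappa(w^* a P_2 a^* w)) = \Phi(a e_\cB a^*) = 0.$$
Since $\rE_C$ is faithful, we get $e_{\cM_1} w^* a P_2 a^* w e_{\cM_1} = 0$.
\end{proof}

\subsection*{A bimodule at infinity}

Consider the closed $J$-invariant $M$-sub-bimodule
$$\cH_0 = \{ \eta \in \cH : e_\cB(x \eta y) = 0 \text{ for all } x, y \in M \}.$$

\begin{lem}\label{lemma-boundary}
The projections $P_i$ and $P_i^\op$ leave $\cH_0$ invariant. On $\cH_0$, each $P_i$ commutes with the right action of $M$, and each $P_i^\op$ commutes with the left action of $M$.
\end{lem}

\begin{proof}
Let $\eta \in \cH_0$. By (F1), $P_2(\eta y) = (P_2 \eta) y$ for $y \in M_1$. The same holds for $y \in M_2$, because $P_2 = 1 - P_1 - e_\cB$ and $e_\cB$ vanishes on $\cH_0$. Since $\cH_0$ is a right $M$-module, the equality holds for products of such elements, and hence for all $y \in M$. For $x \in \cA$ and $y \in M$, \eqref{eq-eBP} now gives
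$$e_\cB(x (P_2 \eta) y) = e_\cB \, x \, P_2(\eta y) = e_\cB(r_2(x) \eta y) = 0.$$
So $P_2 \eta \in \cH_0$. The other assertions follow from the equality $P_1 = 1 - P_2$ on $\cH_0$ and conjugation by $J$.
\end{proof}

We define three projections on $\cH_0$. Let $F$ be the projection onto $\overline{\spn} \, M_1 P_2 \cH_0$, and put $F^\op = JFJ$ and $L = 1 - F$. Thus
$$L \cH_0 = \{ \eta \in \cH_0 : P_2 \, a \eta = 0 \text{ for all } a \in M_1 \}.$$
The projection $F$ belongs to the von Neumann algebra generated on $\cH_0$ by $M_1$ and $P_2$. By Lemma \ref{lemma-boundary}, it commutes with the right action of $M$ and with $F^\op$, as well as with the left action of $M_1$. Moreover,
\begin{equation}\label{eq-FF}
F F^\op \cH_0 = \overline{\spn} \, M_1 (P_2 P_2^\op \cH_0) M_1.
\end{equation}
For $y \in M$, we write $y^\circ = y - \rE_{M_1}(y)$ in the rest of the paper. We have
\begin{equation}\label{eq-L}
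L y L = \rE_{M_1}(y) L \quad \text{and} \quad F y L = y^\circ L \qquad (y \in M).
\end{equation}
Indeed, by density it suffices to consider $y \in M_1$, for which this is clear, and $y = a v a'$ with $a, a' \in M_1$ and $v$ a reduced word of type $(2, 2)$. In the latter case $a' L \cH_0 \subset P_1 \cH_0$. Hence $v a' L \cH_0 \subset P_2 \cH_0$ and $y L \cH_0 \subset F \cH_0$.

\section{Proofs of Theorem \ref{thmA}, Corollary \ref{corB} and Theorem \ref{thmC}}\label{proofs-main-results}

\subsection*{A structure theorem for relative commutants}

The following result is an amalgamated analogue of \cite[Theorem 4.3]{HU15}. Note that $A$ need not be contained in $Q$, or even in $M$.

\begin{thm}\label{theorem-general}
Let $A \subset \cM_1$ be a unital $M_1$-diffuse subalgebra and let $Q \subset M$ be any von Neumann subalgebra. Put $\cP = (A \cup Q)' \cap \cM$. Let $z \in Q' \cap M_1$ be the largest projection of $M_1$ such that $Qz \subset M_1$. Then the following hold.
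\begin{enumerate}
\item The projection $z$ commutes with $\cP$, and $\cP z^\perp \subset \cM_1$.
\item If $C \subset \cP$ is a possibly nonunital $M_1$-diffuse subalgebra, then $1_C \leq z$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lemma-z}, we have $y^\circ = z^\perp y^\circ z^\perp$ for all $y \in Q$. For $w \in \cM_1$, we have $\rE_{\cM_1}((y^\circ w)^* y^\circ w) = w^* \rE_{M_1}((y^\circ)^* y^\circ) w$. Hence
\begin{equation}\label{eq-support}
\left( y^\circ w = 0 \text{ for all } y \in Q \right) \implies z^\perp w = 0 \qquad (w \in \cM_1).
\end{equation}
Consider the closed $M$-sub-bimodule
$$\cH_1 = \{ \eta \in \cH : e_{\cM_1}(M \eta M) = \{0\} \} \subset \cH_0,$$
and let $\Pi$ be the orthogonal projection from $\cH$ onto $\cH_1$. It is $M$-bimodular and vanishes on $\rL^2(\cM_1)$. Fix $x \in \cP$, and put $x_1 = \rE_{\cM_1}(x)$ and $x_0 = x - x_1$. Both elements commute with $A$.

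\begin{claim}
We have $x_0 \xi \in \cH_1 \cap L \cH_0$.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $\mathcal X$ be the set of vectors $\eta \in \cH$ such that $e_{\cM_1}$, $P_2$ and $P_2^\op$ all vanish on $M_1 \eta M_1$. This is an $M_1$-bimodule contained in $P_1 P_1^\op \cH$. Theorem \ref{theorem-AOP} with $p = 1$ shows that $P_2 \, a x_0 a' \xi = P_2 \, a x_0^* a' \xi = 0$ for all $a, a' \in M_1$. By \eqref{eq-adjoint}, also $P_2^\op \, a x_0 a' \xi = 0$. Since $\overline{M_1 \xi} = \overline{\xi M_1}$, we obtain $x_0 \xi \in \mathcal X$.

Let $\eta \in \mathcal X$, and let $v, v'$ be reduced words of type $(2, 2)$. By \eqref{eq-pingpong} and its conjugate by $J$, we have $v \eta \in P_2 P_1^\op \cH$ and $\eta v', v \eta v' \in P_2^\op \cH$. So $\eta$, $v \eta$, $\eta v'$ and $v \eta v'$ all lie in the $M_1$-bimodule $\ker e_{\cM_1}$. Since $M_1$ and the sets $M_1 v M_1$ span a dense subalgebra of $M$, we get $\mathcal X \subset \cH_1$. Finally, $\mathcal X \subset L \cH_0$ by the description of $L \cH_0$.
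\end{proof}

(1) By the Claim, $\Pi x \xi = x_0 \xi$. Let $y \in Q$. Since $y \xi \in \overline{\xi M}$ and $L \cH_0$ is a right $M$-module, we have
$$y x_0 \xi = \Pi (y x \xi) = \Pi (x y \xi) \in \overline{(x_0 \xi) M} \subset L \cH_0.$$
By \eqref{eq-L}, it follows that $y^\circ x_0 \xi = F y x_0 \xi = 0$, and then that
$$\rE_{M_1}((y^\circ)^* y^\circ) x_0 \xi = L (y^\circ)^* y^\circ x_0 \xi = 0.$$
As $\xi$ is separating and $y \in Q$ is arbitrary, $z^\perp x_0 = 0$. Applying this to $x^*$ as well, we get $x_0 = z x_0 z$. In particular, $y^\circ x_0 = x_0 y^\circ = 0$.

Applying $\mathrm{id} - \rE_{\cM_1}$ to the equality $[y, x] = 0$ now gives
$$[y^\circ, x_1] = - [\rE_{M_1}(y), x_0].$$
The right-hand side lies in $z \cM z$, whereas $z [y^\circ, x_1] z = 0$. So $[y^\circ, x_1] = 0$, and therefore $[y^\circ, x] = 0$. Moreover, $y^\circ x_1 z = x_1 y^\circ z = 0$ for all $y \in Q$, so that $z^\perp x_1 z = 0$ by \eqref{eq-support}. The same holds for $x_1^*$. Thus $z$ commutes with $x_1$ and with $x$, and $x z^\perp = x_1 z^\perp \in \cM_1$.

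(2) Put $p = 1_C z^\perp$. By (1), $p$ is a projection in $\cM_1$ that commutes with $C$, and $Cp \subset \cM_1$. Let $y \in Q$. We have just seen that $y^\circ$ commutes with $\cP$. So $w = y^\circ p$ lies in $p \cM p$ and commutes with $C$. By Theorem \ref{theorem-AOP}, $w \xi$ is orthogonal to $\cK = \overline{\spn} \, M_1 P_2 \cH$.

On the other hand, $y^\circ \xi \in \cK$ by (F2), and $\cK$ is a right $\cM_1$-module by (F1). Since $p \xi \in \overline{\xi \cM_1}$, we have $w \xi \in \cK$. Hence $y^\circ p = 0$ for all $y \in Q$, and $p = z^\perp p = 0$ by \eqref{eq-support}.
\end{proof}

\subsection*{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lemma-examples}, both $A$ and $C$ are $M_1$-diffuse. Since $A \subset Q$, we have $C \subset (A \cup Q)' \cap \cM$. Theorem \ref{theorem-general} (2) gives $z = 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
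Apply Lemma \ref{lemma-z} to $B \subset M_2$ with $Q = M_2$. Entire nontriviality shows that the supports of the elements $\rE(y^* y)$, for $y \in M_2 \cap \ker \rE$, have supremum $1$. For such $y$, we have $y^\circ = y$ and $\rE_{M_1}(y^* y) = \rE(y^* y)$. So the projection $z$ of Theorem \ref{theorem-general}, for $A = M_1$ and $Q = M$, is zero. Therefore $M' \cap \cM \subset \cM_1$.

Let $x \in M' \cap \cM$. Then $\rE_\cB(x) = \rE_{\cM_2}(x)$ commutes with $M_2$, and so does $w = x - \rE_\cB(x) \in \cM_1$. Let $y \in M_2 \cap \ker \rE$. By \eqref{eq-pingpong}, we have $y w \xi \in P_2 \cH$ and $w y \xi \in P_1 \cH$. These vectors are equal, so $yw = 0$. Hence $w^* \rE(y^* y) w = \rE_{\cM_1}(w^* y^* y w) = 0$ for all such $y$, and $w = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We only use that $A_i \subset \cM_i$ is $\{1\}$-diffuse. This holds in both cases of the statement, and also in the situation of Lemma \ref{lemma-examples} (3). Let $x \in A_i' \cap \cM$ and $j \neq i$. By Theorem \ref{theorem-AOP}, $P_j x \xi = P_j x^* \xi = 0$. By \eqref{eq-adjoint}, it follows that $(x - \rE_\cB(x)) \xi \in P_i P_i^\op \cH$.

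Let $x_1 \cdots x_n$ be an alternating product of elements of the two sets, with $x_1$ in the $i$-th set. Applying \eqref{eq-pingpong} repeatedly, we get $x_1 \cdots x_n \xi \in P_i \cH$. Thus $\rE_\cB(x_1 \cdots x_n) = 0$.
\end{proof}

\section{Proof of Theorem \ref{thmD}}\label{section-chains}

\subsection*{Chains of length two}

Each end of the chain imposes a constraint on the vectors $u_2^k \xi_\psi$. We begin with the constraint coming from $A$ and $u_1$.

\begin{lem}\label{lemma-two-sided}
Let $A \subset \cM_1$ be unital and $M_1$-diffuse, and let $u \in \cU(A' \cap \cM)$ be Haar over $B$. If $\eta \in \cH_0$ satisfies $u \eta = \eta u$, then $F F^\op \eta = 0$.
\end{lem}

\begin{proof}
Let $a \in \cU(M_1)$, $k \neq 0$ and $x = a^* u^k a$. We have $\rE_\cB(x) = 0$, and $P_2 x \xi = P_2 x^* \xi = 0$ by Theorem \ref{theorem-AOP}. By \eqref{eq-adjoint}, $x \xi \in P_1 P_1^\op \cH$. So \eqref{eq-pingpong} and its conjugate by $J$ give
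$$x \zeta_0 \in P_1 \cH \quad \text{and} \quad \zeta_0 x \in P_2 \cH \quad \text{for all } \zeta_0 \in P_2 P_2^\op \cH.$$
Now let $\zeta = a \zeta_0 b$ with $a, b \in \cU(M_1)$ and $\zeta_0 \in P_2 P_2^\op \cH_0$. For $k \neq 0$,
$$\langle u^k \zeta u^{-k}, \zeta \rangle = \langle (a^* u^k a) \zeta_0, \zeta_0 (b u^k b^*) \rangle = 0.$$
The vectors $u^k \zeta u^{-k}$, $k \in \Z$, are therefore pairwise orthogonal. They have the same norm and the same inner product with $\eta$. Hence $\langle \eta, \zeta \rangle = 0$, and we conclude by \eqref{eq-FF}.
\end{proof}

The constraint coming from $Q$ is that on $Q$-central vectors, the projection $L$ acts as an element of $M$. The proof is inspired by the control of relative commutants in \cite[Theorem 1.1]{IPP05}.

\begin{lem}\label{lemma-g}
Let $Q \subset M$ be with expectation and such that $Q \npreceq_M B$. Then there is $g \in M$ such that $L V = g V$ for every bounded $Q$-bimodular map $V : \rL^2(Q) \to \cH_0$.
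\end{lem}

\begin{proof}
Call $v \in M$ an {\em intertwiner} if there are a projection $e \in Q$ and a normal $\ast$-homomorphism $\theta : eQe \to M_1$, not necessarily unital, such that $ev = v$ and $xv = v \theta(x)$ for all $x \in eQe$. The set of intertwiners is stable under left multiplication by $Q' \cap M$. Call an element of $Q' \cap M$ {\em admissible} if it is a strongly convergent sum $\sum_j v_j v_j^*$ in which all the $v_j$ are intertwiners.

\smallskip\noindent
{\em Step 1. There is an admissible projection $q \in \mathcal Z(Q' \cap M)$ such that $qv = v$ for every intertwiner $v$.}

Let $q$ be the sum of a maximal family of pairwise orthogonal nonzero admissible projections. Then $q$ is admissible. Suppose that some intertwiner is not annihilated by $q^\perp$. Multiplying it by $q^\perp$, we get an intertwiner $v = q^\perp v \neq 0$, with data $(e, \theta)$.

Choose partial isometries $w_j \in Q$ such that $w_0 = e$, $w_j^* w_j \leq e$ and $\sum_j w_j w_j^*$ is the central support of $e$ in $Q$. Each $w_j v$ is an intertwiner, with data $w_j w_j^*$ and $\theta(w_j^* \cdot w_j)$. Since $vv^*$ commutes with $eQe$, the element $h = \sum_j w_j v v^* w_j^*$ commutes with $Q$. So $h$ is admissible, nonzero and supported under $q^\perp$. For a suitable bounded Borel function $f$, the element $f(h) h f(h)$ is a nonzero admissible projection under $q^\perp$. This contradicts maximality.

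Thus $q$ is the supremum of the left supports of all intertwiners. It is therefore invariant under conjugation by $\cU(Q' \cap M)$, which proves Step 1.

\smallskip
Fix $V$ as in the statement. If an operator $T$ on $\cH_0$ commutes with the right action of $Q$, then so does $V^* T V$, and hence $V^* T V \in Q$.

\smallskip\noindent
{\em Step 2. We have $L q^\perp V = 0$.}

By \eqref{eq-L}, Lemma \ref{lemma-induction} applies to $M_1 \subset M$ and $L$. It gives a representation $\pi$ of $\langle M, M_1 \rangle$ on $\cH_0$ that commutes with the right action of $M$ and satisfies $\pi(e_{M_1}) = L$. The map
$$\Phi : \langle M, M_1 \rangle \to Q, \qquad \Phi(T) = V^* q^\perp \pi(T) q^\perp V,$$
is normal, completely positive and $Q$-bimodular. Let $c \in \mathcal Z(Q)$ be the projection such that $Q c^\perp$ is the kernel of $y \mapsto y q^\perp$. Then $\Phi$ takes values in $Qc \cong Q q^\perp$.

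Suppose that $L q^\perp V \neq 0$. Then $T \mapsto \Phi(T) q^\perp$ is a nonzero normal $Qq^\perp$-bimodular completely positive map. Since $q \in \mathcal Z(Q' \cap M)$, this projection is fixed by any modular group that preserves $Q$. So $Q q^\perp \subset q^\perp M q^\perp$ is with expectation, and $Q q^\perp \preceq_M M_1$ by Theorem \ref{theorem-BH}. Composing the resulting homomorphism with $y \mapsto y q^\perp$, we obtain a nonzero intertwiner $v = q^\perp v$. This contradicts Step 1.

\smallskip\noindent
{\em Step 3. We have $F v^* V = 0$ for every intertwiner $v$.}

Let $(e, \theta)$ be the data of $v \neq 0$. Lemma \ref{lemma-induction}, applied to $B \subset M_1$ and $P_2$, gives a representation $\pi_1$ of $\langle M_1, B \rangle$ on $\cH_0$ with $\pi_1(1) = F$. By Lemma \ref{lemma-boundary}, it commutes with the right action of $M$. Let $\kappa$ be the compression \eqref{eq-kappa} for $B \subset M_1 \subset M$, and put
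$$\Psi(T) = V^* v \, \pi_1(\kappa(v^* T v)) \, v^* V \qquad (T \in \langle M, B \rangle).$$
This map is normal and completely positive, with values in $eQe$. It is $eQe$-bimodular, because $xv = v \theta(x)$ and $v^* x = \theta(x) v^*$ with $\theta(x) \in M_1$ for $x \in eQe$. Since $eQe \npreceq_M B$, Theorem \ref{theorem-BH} shows that
$$0 = \Psi(1) = V^* v \, \rE_{M_1}(v^* v) F \, v^* V.$$
The support $s$ of $\rE_{M_1}(v^* v)$ commutes with $F$ and satisfies $s v^* = v^*$. So $F v^* V = s F v^* V = 0$, which proves Step 3.

\smallskip
Write $q = \sum_j v_j v_j^*$ with intertwiners $v_j$, and put $g = \sum_j \rE_{M_1}(v_j) v_j^*$. This sum converges $\sigma$-weakly, since $\sum_j \rE_{M_1}(v_j) \rE_{M_1}(v_j)^* \leq \rE_{M_1}(q) \leq 1$. Using Step 2, Step 3 and \eqref{eq-L} in turn, we get
$$L V = L q V = \sum_j L v_j L v_j^* V = \sum_j \rE_{M_1}(v_j) v_j^* V = g V. \qedhere$$
\end{proof}

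\begin{proof}[Proof of Theorem \ref{thmD} (1)]
Let $\xi_\psi \in \rL^2(M)$ be the canonical vector of $\psi$, and identify $\rL^2(Q)$ with $\overline{Q \xi_\psi}$. Write $u = u_2$. Since $u$ is Haar over $B$, we have $u^k \rL^2(M) \subset \cH_0$ for $k \neq 0$. So $V_k \zeta = u^k \zeta$ defines a $Q$-bimodular isometry $V_k : \rL^2(Q) \to \cH_0$. Put $\eta_k = u^k \xi_\psi$. As $u_1$ and $u$ commute and centralize $\psi^\omega$, we have $J \eta_k = \eta_{-k}$ and $u_1 \eta_k = \eta_k u_1$.

Let $g$ be given by Lemma \ref{lemma-g} and put $x = 1 - g$, so that $F V_k = x V_k$. Then $F \eta_k = x \eta_k$ and $F^\op \eta_k = J F \eta_{-k} = \eta_k x^*$. By Lemmas \ref{lemma-examples} and \ref{lemma-two-sided},
$$x \, \eta_k \, x^* = F F^\op \eta_k = 0 \quad \text{for all } k \neq 0.$$

We deduce that $x = 0$. Put $h = x^* x$ and $\zeta = \Delta_{\psi^\omega}^{1/4} h \xi_\psi$. The unitary $U = u J u J$ commutes with $\Delta_{\psi^\omega}$ and fixes $\xi_\psi$. For $k \neq 0$,
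$$\langle U^{-k} \zeta, \zeta \rangle = \langle u^{-k} h u^k \xi_\psi, \xi_\psi h \rangle = \langle h \eta_k h, \eta_k \rangle = 0.$$
So the vectors $U^k \zeta$, $k \in \Z$, are pairwise orthogonal, while $\langle U^k \zeta, \xi_\psi \rangle = \psi(h)$ for all $k$. Bessel's inequality forces $\psi(h) = 0$, and so $x = 0$.

Thus $F V_1 = 0$, and in particular $\eta_1 \in L \cH_0$. For $y \in Q$, \eqref{eq-L} gives
$$y^\circ u \xi_\psi = F y \eta_1 = F V_1(y \xi_\psi) = 0.$$
Since $\xi_\psi$ is separating for $\cM$, we get $y^\circ = 0$, that is, $y \in M_1$.
\end{proof}

\subsection*{A chain of length three}

We now take $\Gamma$, $B$, $M_1$, $M_2$, $A$ and $Q$ as in Theorem \ref{thmD} (2), and we identify group elements with their canonical unitaries. Note that
$$\Gamma = \Gamma_0 \ast \langle s, t \rangle, \quad \text{where} \quad \Gamma_0 = \langle a, b, c \rangle \cong \F_2 \times \Z.$$
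For a generator $\gamma \in \{a, b, s, t\}$, let $\chi_\gamma : \Gamma \to \Z$ be the homomorphism that sends $\gamma$ to $1$ and the other four generators to $0$. Put
$$\Lambda_0 = \ker \chi_s \cap \ker \chi_t, \qquad \Lambda_1 = \ker \chi_t, \qquad \Lambda_2 = \Gamma.$$
Each of these groups contains $\Gamma_0$ and $s \Gamma_0 s^{-1}$. An element with finite conjugacy class in one of them centralizes a nontrivial element of each of these two subgroups. It then lies in $\Gamma_0 \cap s \Gamma_0 s^{-1} = \{1\}$. Hence the algebras $N_j = \rL(\Lambda_j)$ are ${\rm II_1}$ factors.

We use two standard consequences of Connes's theorem \cite{Co75}. First, any two trace preserving embeddings of a separable amenable tracial von Neumann algebra into the ultrapower of a ${\rm II_1}$ factor are unitarily conjugate. Second, a von Neumann algebra generated by an abelian subalgebra and a unitary normalizing it is amenable.

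\begin{lem}\label{lemma-implement}
Let $j \in \{0, 1\}$. Let $D \subset N_j^\omega$ be a separable amenable von Neumann subalgebra and let $\theta : D \to N_j^\omega$ be a trace preserving embedding. Then there is a unitary $u \in N_{j + 1}^\omega$, Haar over $B$, such that $u x u^* = \theta(x)$ for all $x \in D$.
\end{lem}

\begin{proof}
Put $\gamma = s$ if $j = 0$ and $\gamma = t$ if $j = 1$. The unitary $w = (\gamma^n)^\omega \in N_{j+1}^\omega$ normalizes $N_j^\omega$. So there are $v_n \in \cU(N_j)$ such that $v = (v_n)^\omega$ satisfies $v w x w^* v^* = \theta(x)$ for all $x \in D$. Put $u = vw$.

The Fourier expansion of $(v_n \gamma^n)^k$ is supported in $\chi_\gamma^{-1}(kn)$, whereas $\langle c \rangle \subset \ker \chi_\gamma$. For $k \neq 0$ and $g, g' \in \Gamma$, we therefore have $\rE(g (v_n \gamma^n)^k g') = 0$ for all large $n$. By linearity and density, $u$ is Haar over $B$.
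\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD} (2)]
Clearly $Q \not\subset M_1$. Using $\chi_a$ and $\chi_b$, we see that $\|\rE(x a^n y)\|_2 \to 0$ and $\|\rE(x b^n y)\|_2 \to 0$ for all $x, y \in M$. So $A \npreceq_{M_1} B$ and $Q \npreceq_M B$ by Popa's criterion \cite[Corollary 2.3]{Po03}.

Since $B$ is diffuse and abelian, it contains independent Haar unitaries $y_n$, $n \in \Z \setminus \{0\}$. Each of $a$ and $b$ commutes with $B$ and is independent of it. Thus
$$(\dots, y_{-2}, y_{-1}, a, y_1, y_2, \dots) \quad \text{and} \quad (\dots, y_{-2}, y_{-1}, b, y_1, y_2, \dots)$$
are two sequences of independent commuting Haar unitaries in $N_0$. Apply Lemma \ref{lemma-implement} with $j = 0$ to the embedding that sends the $n$-th term of the first sequence to the $(n+1)$-th term of the second. We obtain a unitary $u_2 \in N_1^\omega$, Haar over $B$, such that
$$u_2 a u_2^* = y_1, \qquad u_2 y_{-1} u_2^* = b, \qquad u_2 y_n u_2^* = y_{n + 1} \quad (n \neq -1, 0).$$

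Consider the abelian algebras $D_+ = \{a, y_1, y_2, \dots\}\dpr$ and $D_- = \{b, y_{-1}, y_{-2}, \dots\}\dpr$. They satisfy
$$u_2 D_+ u_2^* \subset D_+ \quad \text{and} \quad u_2^* D_- u_2 \subset D_-.$$
The algebras $u_2^{-n} D_+ u_2^n$ increase with $n$, so they generate an abelian algebra that is normalized by $u_2$. Hence $R_+ = (D_+ \cup \{u_2\})\dpr$ is a separable amenable subalgebra of $N_1^\omega$. In the same way, so is $R_- = (D_- \cup \{u_2\})\dpr$.

Finally, apply Lemma \ref{lemma-implement} with $j = 1$ to the identity maps of $R_+$ and $R_-$. We obtain unitaries $u_1 \in R_+' \cap M^\omega$ and $u_3 \in R_-' \cap M^\omega$ that are Haar over $B$. Then $u_1$ commutes with $a$ and $u_2$, and $u_3$ commutes with $u_2$ and $b$. This completes the proof.
\end{proof}

\begin{thebibliography}{HJNS19}

\bibitem[AH12]{AH12} H. Ando, U. Haagerup, {\it Ultraproducts of von Neumann algebras.} J. Funct. Anal. {\bf 266} (2014), 6842--6913.

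\bibitem[BH16]{BH16} R. Boutonnet, C. Houdayer, {\it Amenable absorption in amalgamated free product von Neumann algebras.} Kyoto J. Math. {\bf 58} (2018), 583--593. arXiv:1606.00808.

\bibitem[Co75]{Co75} A. Connes, {\it Classification of injective factors.} Ann. of Math. {\bf 104} (1976), 73--115.

\bibitem[HJNS19]{HJNS19} B. Hayes, D. Jekel, B. Nelson, T. Sinclair, {\it A random matrix approach to absorption in free products.} Int. Math. Res. Not. IMRN (2021), 1919--1979.

\bibitem[Ho14]{Ho14} C. Houdayer, {\it Gamma stability in free product von Neumann algebras.} Comm. Math. Phys. {\bf 336} (2015), 831--851.

\bibitem[HIo23]{HIo23} C. Houdayer, A. Ioana, {\it Asymptotic freeness in tracial ultraproducts.} Forum Math. Sigma {\bf 12} (2024), e88. arXiv:2309.15029.

\bibitem[HI15]{HI15} C. Houdayer, Y. Isono, {\it Unique prime factorization and bicentralizer problem for a class of type ${\rm III}$ factors.} Adv. Math. {\bf 305} (2017), 402--455.

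\bibitem[HI17]{HI17} C. Houdayer, Y. Isono, {\it Factoriality, Connes' type ${\rm III}$ invariants and fullness of amalgamated free product von Neumann algebras.} arXiv:1712.01747.

\bibitem[HU15]{HU15} C. Houdayer, Y. Ueda, {\it Asymptotic structure of free product von Neumann algebras.} Math. Proc. Cambridge Philos. Soc. {\bf 161} (2016), 489--516. arXiv:1503.02460.

\bibitem[IPP05]{IPP05} A. Ioana, J. Peterson, S. Popa, {\it Amalgamated free products of weakly rigid factors and calculation of their symmetry groups.} Acta Math. {\bf 200} (2008), 85--153.

\bibitem[JKE24]{JKE24} D. Jekel, S. Kunnawalkam Elayavalli, {\it Upgraded free independence phenomena for random unitaries.} arXiv:2404.17114.

\bibitem[JX03]{JX03} M. Junge, Q. Xu, {\it Noncommutative Burkholder/Rosenthal inequalities.} Ann. Probab. {\bf 31} (2003), 948--995.

\bibitem[KE25]{KE25} S. Kunnawalkam Elayavalli, {\it 50 open problems: ultraproduct ${\rm II_1}$ factors.} arXiv:2511.20377.

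\bibitem[KEP23]{KEP23} S. Kunnawalkam Elayavalli, G. Patchell, {\it Sequential commutation in tracial von Neumann algebras.} J. Funct. Anal. {\bf 288} (2025), Paper No. 110719.

\bibitem[MR16]{MR16} T. Mei, \'E. Ricard, {\it Free Hilbert transforms.} Duke Math. J. {\bf 166} (2017), 2153--2182.

\bibitem[Po83]{Po83} S. Popa, {\it Maximal injective subalgebras in factors associated with free groups.} Adv. Math. {\bf 50} (1983), 27--48.

\bibitem[Po03]{Po03} S. Popa, {\it Strong rigidity of ${\rm II_1}$ factors arising from malleable actions of w-rigid groups, I.} Invent. Math. {\bf 165} (2006), 369--408.

\bibitem[Ue98]{Ue98} Y. Ueda, {\it Amalgamated free product over Cartan subalgebra.} Pacific J. Math. {\bf 191} (1999), 359--392.

\bibitem[Ue12]{Ue12} Y. Ueda, {\it Some analysis on amalgamated free products of von Neumann algebras in non-tracial setting.} arXiv:1203.1806.

\end{thebibliography}

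\end{document}
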